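# Exact two loop mass dependence of the static QCD potential in momentum and position space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two loop contribution of a massive quark to the static QCD potential has so far been described by a fit to a Monte Carlo integration. We derive it in closed form, including the non-Abelian term, for any ratio of quark mass to momentum transfer. The momentum space result contains polylogarithms up to weight three, and the potential and the force in position space are single integrals over an explicit spectral density. The result reproduces the massless two loop potential and, exactly, the term of the three loop pole mass that is linear in a light quark mass. We also obtain the leading mass correction to the force at short distances and a $1/(m^2r^3)$ tail at large distances. For the charm quark this tail has the opposite sign to that of the fit.

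---

The energy of two static color sources is one of the few quantities that can be computed accurately both in perturbation theory and on the lattice [1]. For massless quarks it is known at two [2] and three loops [3]. At the relevant distances, however, the charm quark is neither light nor heavy. Its mass is visible in lattice data with four dynamical flavors [4], and it shifts the bottom mass extracted from the $\Upsilon$ system by some tens of MeV [5,6].

The two loop diagrams with a massive quark were integrated numerically by Melles [7]. Approximations to these data [8] led to the two parameter dispersive fit of Hoang [6] and Melles [9], whose position space form was corrected for misprints in Ref. [10]. To our knowledge this fit is still the best available description. The light quark mass dependence of the pole mass has meanwhile been computed at three [11,12] and four loops [13]. Ref. [11] found a linear coefficient $19.996$ where the fit gives $21.277$, but this fixes only one moment of the function that enters the potential. Here we determine the whole function. The only two loop input is the background field self energy of Jegerlehner and Tarasov [14], to which we add the vertex and box contributions.

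The potential is defined by a rectangular Euclidean Wilson loop with sides $r$ and $T$,

$$
V(r,m)=-\lim_{T\to\infty}\frac1T\log\Big\langle \mathrm{Tr}\,\mathcal P\exp\Big(ig\oint dx_\mu A_\mu\Big)\Big\rangle , \tag{1}
$$

with the self energies of the sources removed. We take $n$ massless flavors and one flavor of pole mass $m$. Unless stated otherwise, $\alpha_s=4\pi a$ is the $\overline{\rm MS}$ coupling of the $n$ flavor theory at the scale $\mu$. The Fourier transform of Eq. (1) defines $a_V$ through $V=-16\pi^2C_Fa_V/Q^2$. We write it as

$$
V(Q,m)=V^{(n)}(Q)-\frac{4\pi C_F\alpha_s}{Q^2}\,\Phi , \tag{2}
$$

$$
\Phi=aT_FP_1+a^2T_F\Big[2P_1\Big(a_1-\beta_0\log\frac{Q^2}{\mu^2}\Big)+T_FP_1^2+C_FP_F+C_AP_A\Big]. \tag{3}
$$

Here $V^{(n)}$ is the massless potential, $a_1=\frac{31}9C_A-\frac{20}9T_Fn$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn$. Equivalently, the massive quark adds $-T_F[P_1+a(C_FP_F+C_AP_A)]$ to $1/a_V$. By decoupling, all three functions vanish at $Q=0$. With several massive flavors, each function is summed over the flavors.

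To state the result we use the variables

$$
\eta=\frac{m^2}{Q^2},\qquad \ell=\log\frac{Q^2}{m^2},\qquad Q=2m\sinh\frac\theta2,\qquad c=\coth\frac\theta2 , \tag{4}
$$

and the integrals

$$
A_j(\theta)=\int_0^\theta dt\,t^j\coth\frac t2,\qquad B_j(\theta)=\int_0^\theta dt\,t^j\tanh\frac t2 . \tag{5}
$$

With $y=e^{-\theta}$,

$$
\begin{aligned}
A_1&=\tfrac12\theta^2+2\theta\log(1-y)-2\mathrm{Li}_2(y)+2\zeta_2,\\
A_2&=\tfrac13\theta^3+2\theta^2\log(1-y)-4\theta\,\mathrm{Li}_2(y)-4\mathrm{Li}_3(y)+4\zeta_3 .
\end{aligned}\tag{6}
$$

For $B_1$ and $B_2$ one replaces $y$ by $-y$ and the final constants by $-\zeta_2$ and $-3\zeta_3$. We need the combinations

$$
\begin{aligned}
S&=A_1+2B_1, & I&=2\theta S-3A_2-6B_2,\\
J&=\tfrac32A_2-\tfrac12\theta^2\ell, & N&=B_2+\tfrac54A_2-\tfrac12\theta S .
\end{aligned}\tag{7}
$$

The Abelian functions are the known one and two loop vacuum polarizations [15],

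$$
P_1=\tfrac43\big[(1-2\eta)c\theta+4\eta-\tfrac53\big], \tag{8}
$$

$$
\begin{aligned}
P_F={}&\tfrac83(1-4\eta^2)I-\tfrac{16}3(1-2\eta)cS+\tfrac83(3+2\eta-7\eta^2)\theta^2\\
&+4(1-6\eta)c\theta+\tfrac{104}3\eta-\tfrac{10}3 .
\end{aligned}\tag{9}
$$

Our main result is the non-Abelian function

$$
\boxed{\begin{aligned}
P_A={}&-\tfrac43(1-4\eta^2)I-\tfrac{16}3(1-6\eta)N-8\eta J\\
&+\tfrac89(11-40\eta)\,c\,(\theta\ell-S)-\tfrac{16}3\eta\,cS+\tfrac49(11-24\eta)\theta^2\\
&+\tfrac{16}{27}(41-172\eta)\,c\theta-\tfrac4{27}(119-480\eta)\,\ell+\tfrac{2096}{27}\eta-\tfrac{94}9 .
\end{aligned}}\tag{10}
$$

Eqs. (9) and (10) replace the SU(3) approximation of Refs. [6,9], which in our notation reads

$$
C_FP_F+C_AP_A\approx\frac{76}3\Big[c_1\log\Big(1+\frac1{4c_2^2\eta}\Big)+d_1\log\Big(1+\frac1{4d_2^2\eta}\Big)\Big], \tag{11}
$$

with $c_2=0.47$, $d_2=1.12$ and $c_1=1-d_1\approx-0.83$.

We now derive Eq. (10). The scattering amplitude of the sources can be assembled from the one particle irreducible functions of the background field method [16]. A related one loop comparison between the potential and a gauge invariant self energy was made with the pinch technique in Ref. [17]. By non-Abelian exponentiation [18], only maximally non-Abelian color factors enter Eq. (1). Through two loops this gives

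$$
\frac{a_V}{a_0}=\frac{(1+\Gamma)^2}{1+\Pi}+\mathcal B . \tag{12}
$$

Here $a_0$ is the bare coupling, $\Pi$ the background self energy, $\Gamma$ the vertex correction including the wave function factor, and $\mathcal B$ the box contribution. We use the Landau gauge for the quantum gluons.

In this gauge the massive terms of the finite quantity $(1+\Pi)/a_0$ are given, up to a constant and in terms of the pole mass, in Eqs. (4)–(12) of Ref. [14]. The notation there translates as $z=-1/(4\eta)$, $(1-z)G=c\theta/2$, $\sigma(z)=2zcS$, $I(z)=I$ and $\tilde I_3^{(4)}=J$. Subtracted at $Q=0$, these terms are $-T_F[P_1+a(C_FP_F+C_AP_B)]$, with

$$
\begin{aligned}
P_B={}&-\tfrac43(1-4\eta^2)I+\tfrac83\eta J-\tfrac43(1-2\eta)cS-\tfrac23(5+8\eta)\theta^2\\
&-\Big(\tfrac1{9\eta}-\tfrac{134}9+\tfrac{76}3\eta\Big)c\theta
+\Big[\tfrac1{9\eta}-8+16\eta+\big(\tfrac{16}3-8\eta\big)c\theta\Big]\ell\\
&+\tfrac{104}3\eta-\tfrac{188}9 .
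\end{aligned}\tag{13}
$$

It remains to calculate $\Delta=P_A-P_B$.

Let $q$ be the momentum transfer, with $q_0=0$. The two quantum gluons carry momenta $k$ and $p=k+q$, with common energy $\omega$. The massive quark enters $\Gamma$ and $\mathcal B$ in only two ways, as a bubble in a gluon line and as a triangle in the three gluon vertex.

If $\pi_k$ is the bare bubble and $Z_k=1-\pi_k$, the propagator is

$$
D_{\mu\nu}(k)=d_k\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)+\xi\frac{k_\mu k_\nu}{k^4},\qquad d_k=\frac1{Z_kk^2}.
$$

A static background $\bar A_0$, taken in the adjoint representation, adds $-g\bar A_0U_{\mu\nu}$ to the inverse propagator, where

$$
U_{\mu\nu}=V_{\mu\nu}+\frac1\xi\,(p_\mu\delta_{\nu0}+\delta_{\mu0}k_\nu)
$$

and $V_{\mu\nu}$ is the sum of the Yang–Mills vertex and the triangle. The ordered time integrations along the sources yield

$$
\begin{aligned}
\Gamma&=-\frac{g^2C_A}2\int_k\Big[\frac{D_{00}(k)}{\omega^2}+\frac{D_{0\mu}(p)U_{\mu\nu}D_{\nu0}(k)}\omega\Big],\\
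\mathcal B&=\frac{g^2C_A}2\,Q^2\int_k\frac{D_{00}(k)D_{00}(p)}{\omega^2},
\end{aligned}\tag{14}
$$

with $\int_k=\int d^dk/(2\pi)^d$. The factor $1/\omega^2$ is the Fourier transform of $-|t|/2$ and is therefore a finite part.

The Yang–Mills action and the quark determinant are both gauge invariant, so that

$$
\begin{aligned}
V_{0\nu}k_\nu&=Z_qQ^2-Z_p(p^2-\omega^2),\\
p_\mu V_{\mu0}&=Z_qQ^2-Z_k(k^2-\omega^2),\qquad p_\mu V_{\mu\nu}k_\nu=Z_qQ^2\omega .
\end{aligned}\tag{15}
$$

The only other component needed is $V_{00}\equiv-aT_F\,\omega\,\mathcal T$, to which the triangle alone contributes. Using the symmetry $k\leftrightarrow p$ and letting $\xi\to0$, we obtain

$$
\begin{aligned}
\Gamma&=-\frac{g^2C_A}2\int_k\Big\{d_k\Big[\frac1{\omega^2}+\frac1{k^2}+\frac2{p^2}-\frac{4\omega^2}{k^2p^2}\Big]-d_kd_p\big[Z_qQ^2E+aT_F\mathcal T\big]\Big\},\\
\mathcal B&=\frac{g^2C_A}2\,Q^2\int_kd_kd_p\Big[\frac1{\omega^2}-E\Big],\qquad
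E=\frac1{k^2}+\frac1{p^2}-\frac{\omega^2}{k^2p^2}.
\end{aligned}\tag{16}
$$

At one loop this gives $2\Gamma^{(1)}+\mathcal B^{(1)}=-\frac94C_Aa$. This is the required difference between the constant $\frac{31}9C_A$ of the potential and the constant $\frac{205}{36}C_A$ of Ref. [14].

In $1/a_V$ this one loop term is independent of the coupling and is not affected by its renormalization. Inverting Eq. (12) and collecting the terms with a massive loop therefore gives

$$
a^2C_AT_F\,\Delta=2\Gamma^{(2)}+\mathcal B^{(2)}-2\pi_q\big(\Gamma^{(1)}+\mathcal B^{(1)}\big).
$$

The bubble now appears only in the finite difference $\pi_k-\pi_q=aT_F[P_1(k^2)-P_1(Q^2)]$:

$$
\begin{aligned}
\Delta&=16\pi^2\int_k\Big\{\big[P_1(k^2)-P_1(Q^2)\big]W+\frac{\mathcal T}{k^2p^2}\Big\},\\
W&=\frac{Q^2-p^2}{\omega^2k^2p^2}+\frac{Q^2E-2}{k^2p^2}-\frac1{k^4}+\frac{4\omega^2}{k^4p^2}.
\end{aligned}\tag{17}
$$

The integral converges at $k=0$ and at $p=0$.

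With the quark propagator $G(l)=(i\gamma\cdot l+m)^{-1}$, the triangle is

$$
\begin{aligned}
V_{00}&=ig^2T_F\int_l\mathrm{tr}\big[\gamma_0G(l+p)\gamma_0G(l+k)\gamma_0G(l)\big]\\
&=-2g^2T_F\int_l\frac{Q^2l_0+(k^2+p^2)(l_0+\omega)+8l_0(l_0+\omega)^2}{[(l+p)^2+m^2][(l+k)^2+m^2][l^2+m^2]} .
\end{aligned}\tag{18}
$$

In the second line we expressed scalar products through the denominators. Terms in which a denominator cancels are odd under a reflection of $l$ and drop out.

For the rest of the derivation we set $Q=1$. We introduce Feynman parameters $u,v$ for the first two denominators and define

$$
\sigma=u+v,\qquad w=1-\sigma,\qquad \lambda=uv+w(up^2+vk^2).
$$

The divergence multiplies $3w-1$, which integrates to zero. This leaves

$$
\begin{aligned}
\mathcal T&=2\int du\,dv\Big[\frac{w(k^2+p^2)-\sigma-8w^2\sigma\omega^2}{\lambda+\eta}-4(3w-1)\log(\lambda+\eta)\Big]\\
&=2\int du\,dv\,\frac{w(k^2+p^2)-\sigma+8uvw+4(2w-1)(\lambda-uv)-8w^2\sigma\omega^2}{\lambda+\eta}.
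\end{aligned}\tag{19}
$$

The second form follows by partial integration with $3w-1=\partial_u(uw)+\partial_v(vw)$.

The limit $d\to4$ in Eq. (17) requires care at large $k$. For $k^2>\Lambda^2\gg Q^2,m^2$ we may set $q=0$. The angular averages are then

$$
\langle W\rangle=\frac{(d-1)(d-4)}{d\,k^4},\qquad \langle\mathcal T\rangle=\frac{2(d-1)}d\,k^2P_1'(k^2),
$$

the latter because $V_{00}$ becomes the $\omega$ derivative of the inverse propagator. The radial integrand is $2(d-1)/d$ times the $k^2$ derivative of $(k^2)^{d/2-2}[P_1(k^2)-P_1(Q^2)]$. For $d<4$ only the lower end point contributes. Hence, in four dimensions,

$$
\Delta=\lim_{\Lambda\to\infty}\Big\{\int_{k^2<\Lambda^2}\frac{d^4k}{\pi^2}\Big(\big[P_1(k^2)-P_1(Q^2)\big]W+\frac{\mathcal T}{k^2p^2}\Big)-\frac32\big[P_1(\Lambda^2)-P_1(Q^2)\big]\Big\}. \tag{20}
$$

We evaluate Eq. (20) through its spectral density, which is also what the Fourier transform requires. We write

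$$
f(\eta)=\int_0^\infty\frac{d\lambda\,\hat f(\lambda)}{\lambda+\eta},\qquad \hat f(\lambda)=\frac1\pi\,\mathrm{Im}\,f(-\lambda-i0). \tag{21}
$$

The exchanged state has squared mass $m^2/\lambda$. Quark pairs contribute for $\lambda<\frac14$, while for $\lambda>\frac14$ only massless cuts remain. We define

$$
\begin{aligned}
\lambda<\tfrac14:&\quad b=\sqrt{1-4\lambda},\quad u_\pm=\tfrac12(1\pm b),\quad L=\log\frac{u_+}{u_-},\quad K=\log\frac{\lambda^{3/2}}{b^2},\\
\lambda>\tfrac14:&\quad \varphi=2\arcsin\frac1{2\sqrt\lambda},\quad\text{and by convention } b=L=K=0 .
\end{aligned}
$$

On the cut, $\theta=L+i\pi$ in the first region and $\theta=i\varphi$ in the second. Continuing Eq. (5) gives the following imaginary parts.

| $f$ | $\hat f$ for $\lambda<\frac14$ | $\hat f$ for $\lambda>\frac14$ |
|---|---|---|
| $\ell$ | $1$ | $1$ |
| $c\theta$ | $b$ | $0$ |
| $\theta^2$ | $2L$ | $0$ |
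| $cS$ | $-2bK$ | $0$ |
| $c(\theta\ell-S)$ | $H=b\,[L-2\log(b^2/\lambda)]$ | $H=\varphi\cot(\varphi/2)$ |
| $I$ | $\hat I=2\pi^2-4LK-8A_1(L)-4B_1(L)$ | $\hat I=0$ |
| $J$ | $\hat J=\frac12(\pi^2-L^2)+L\log\lambda+3B_1(L)$ | $\hat J=\varphi^2/2$ |
| $N$ | $\hat N=LK+A_1(L)+2B_1(L)$ | $\hat N=0$ |

In particular $\hat P_1=\frac43(1+2\lambda)b$.

Consider first the term with $W$. Averaging over the directions orthogonal to $q$ replaces $\omega^2$ by $k_\perp^2/3$ and $1/\omega^2$ by $-1/k_\perp^2$. With $s=k^2$ and $M=\max(s,1)$, the full angular averages are

$$
\Big\langle\frac1{p^2}\Big\rangle=\frac1M,\qquad
\Big\langle\frac1{p^4}\Big\rangle=\frac1{M|s-1|},\qquad
\Big\langle\frac{\omega^2}{p^2}\Big\rangle=\frac{s(3M^2-s)}{12M^3},
$$

$$
\Big\langle\frac{\omega^2}{p^4}\Big\rangle=\frac s{4M^2},\qquad
\Big\langle\frac1{\omega^2}\Big\rangle=-\frac2s,\qquad
\Big\langle\frac1{\omega^2p^2}\Big\rangle=-\frac2{s|s-1|}.
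$$

The radial measure is $s\,ds$, and

$$
s\langle W\rangle=\begin{cases}-\dfrac1{1-s}-\dfrac54-\dfrac s3,& s<1,\\[2mm]
-\dfrac1{s(s-1)}+\dfrac5{12s^2},& s>1 .\end{cases}\tag{22}
$$

The function $P_1(k^2)$ has the density $\hat P_1(\lambda/s)$. With $\nu=\lambda/s$, the contribution to $\hat\Delta$ is

$$
\begin{aligned}
\hat\Delta_W={}&-\int_\lambda^\infty d\nu\Big[\frac\lambda{\nu(\nu-\lambda)}+\frac{5\lambda}{4\nu^2}+\frac{\lambda^2}{3\nu^3}\Big]\big[\hat P_1(\nu)-\hat P_1(\lambda)\big]\\
&-\int_0^\lambda d\nu\Big[\frac1{\lambda-\nu}-\frac5{12\lambda}\Big]\big[\hat P_1(\nu)-\hat P_1(\lambda)\big]\\
={}&\tfrac43(1+2\lambda)H+\tfrac43(1+2\lambda^2)L+\big(2+\tfrac{196}9\lambda\big)b+\frac{1-b}{9\lambda}-\tfrac{20}9-\tfrac{16}3\lambda .
\end{aligned}\tag{23}
$$

The integrals are rational in the variable $\sqrt{1-4\nu}$.

The triangle term already has the form of Eq. (21), and only the weight of each value of $\lambda$ is needed. For $k'=k+uq/\sigma$ one has $\lambda=uv/\sigma+w\sigma k'^2$. Thus $\lambda$ is constant on spheres in $k'$ and ranges from $uv/\sigma$ to infinity. We apply the averages above on these spheres, after the partial fractioning

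$$
\frac1{k^2p^2}=\frac{w}{\lambda-uv}\Big(\frac u{k^2}+\frac v{p^2}\Big).
$$

Let $\chi_u$ be 1 for $u(1-u)>\lambda$ and 0 otherwise. Put $X=1-u-\lambda/u$ and $e_u=\chi_uX/w$, and define $\chi_v$ and $e_v$ by $u\leftrightarrow v$. Multiplied by $d^4k/\pi^2$, the three structures that occur become

$$
\begin{aligned}
\frac1{k^2}&\to\frac{d\lambda}w\Big(\frac1\sigma-\frac{e_u}u\Big),\qquad
\frac1{k^2p^2}\to d\lambda\,\frac{1-e_u-e_v}{\lambda-uv},\\
\frac{12\omega^2}{k^2p^2}&\to d\lambda\Big(\frac3{w\sigma}-\frac{1-e_u^3-e_v^3}{\lambda-uv}\Big).
\end{aligned}\tag{24}
$$

We insert these into Eq. (19) and use $\chi_u-e_u=\chi_u(\lambda-uv)/(uw)$ together with the symmetry in $u$ and $v$. The density of the triangle term is then $\rho=2(R_1+R_2+R_3+R_4)$, where

$$
\begin{aligned}
R_1&=\int_{\mathcal D}\Big(\frac2\sigma+2-6\sigma\Big),\\
R_2&=\int_{\mathcal D}\chi_u\Big[16(v-X)+\frac2u+\frac4{3u}\big(\sigma-\sigma^2+\sigma X-X^2\big)\Big],\\
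R_3&=\int_{\mathcal D}\frac{\chi_u}{uw}\Big[-2+(8u-2)X+\tfrac43X^2\Big],\\
R_4&=\int_{\mathcal D}\frac{1-\chi_u-\chi_v}{\lambda-uv}\Big[-\sigma+\tfrac23w^2\sigma+8uvw\Big].
\end{aligned}\tag{25}
$$

The measure is $du\,dv$, and $\mathcal D$ is the part of the Feynman simplex with $uv<\lambda\sigma$.

Take $\lambda<\frac14$. For $u_-<u<u_+$ the upper limit of $v$ is $\lambda u/(u-\lambda)$, and elsewhere it is $1-u$. The integrand of $R_1$ gives 1 on the whole simplex, and the excluded part is elementary in the variables $\sigma$ and $u/\sigma$. In $R_2$ the $v$ integration leaves a rational function of $u$, which is integrated using $u_\pm-\lambda=u_\pm^2$. We find

$$
\begin{aligned}
R_1&=1-(1+12\lambda^2)b+4\lambda(1+\lambda-6\lambda^2)L,\\
R_2&=\tfrac29\lambda(106\lambda-13)b+\tfrac89\lambda(3+6\lambda+53\lambda^2)L .
\end{aligned}\tag{26}
$$

In $R_3$ the $v$ integration gives $\log(1+\lambda/X)$. This factor and the measure $du/u$ are invariant under $u\to\lambda/u$, so the square bracket can be replaced by $-\frac83(1+2\lambda)+\frac{20}3u-\frac{16}3u^2$. The moments $n_j=\int_{u_-}^{u_+}du\,u^{j-1}\log(1+\lambda/X)$ are

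$$
\begin{aligned}
n_0&=2\mathrm{Li}_2(u_-)-2\mathrm{Li}_2(u_+)-2\mathrm{Li}_2(u_-/u_+)+2\zeta_2-L\log u_+=\hat N,\\
n_1&=\big(\tfrac32-2\lambda\big)L+bK,\qquad n_2=\big(\tfrac34-\tfrac12\lambda-\lambda^2\big)L+\tfrac12b(K-\lambda).
\end{aligned}
$$

The two forms of $n_0$ agree because both vanish at $L=0$ and have the $L$ derivative $K+\frac32bL$. Therefore

$$
R_3=-\tfrac83(1+2\lambda)\hat N+4bK+\big(6-\tfrac{32}3\lambda+\tfrac{16}3\lambda^2\big)L+\tfrac83\lambda b . \tag{27}
$$

In $R_4$ we write the square bracket as

$$
\tfrac{16}3uv+(u\partial_u-v\partial_v)h,\qquad h(u,v)=\tfrac19(u-v)(2\sigma^2-6\sigma-3-56uv).
$$

For the first term we replace $\chi_v$ by $\chi_u$ and integrate over $v$ first:

$$
\begin{aligned}
\int_{\mathcal D}(1-2\chi_u)&=u_--\lambda b-2\lambda^2L,\\
\int_{\mathcal D}\frac{1-2\chi_u}{\lambda-uv}&=4\mathrm{Li}_2(u_-/u_+)+\mathrm{Li}_2(u_+)-\mathrm{Li}_2(u_-)-\zeta_2+L\log u_+=\hat J-2\hat N .
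\end{aligned}
$$

The last equality again follows by differentiation, both sides being $\pi^2/2$ at $L=0$.

The second term is a total derivative along the curves $uv=\nu$. Since $h$ is antisymmetric, its end point contributions add up to

$$
2\int_0^\lambda\frac{d\nu}{\lambda-\nu}\Big\{\big[h(u_-,\nu/u_-)-h(u_+,\nu/u_+)\big]+h\big|_{\sigma=1}+\Theta(\nu-4\lambda^2)\,h\big|_{\sigma=\nu/\lambda}\Big\},
$$

with $u>v$ in the last two terms. We cut the integral off at $\nu=\lambda-\delta$ and call it $2(Y_1+Y_2+Y_3)$. The integrand of $Y_1$ is rational in $\nu$, and that of $Y_2$ in $\sqrt{1-4\nu}$. In $Y_3$ we substitute $\sigma=2\lambda(1+\cosh t)$. With $h_0=-\frac79(1+8\lambda)b$,

$$
\begin{aligned}
Y_1&=-2h_0\log\frac\lambda\delta-\tfrac1{27}(25+416\lambda)b,\\
Y_2&=h_0\Big(\log\frac{b^2}\delta-L\Big)+\tfrac{14}{27}\big[(1+32\lambda)b-1-24\lambda\big],\\
Y_3&=h_0\log\frac{b^2}\delta+\tfrac19(7+42\lambda-120\lambda^2-104\lambda^3)L+\tfrac1{27}(25+242\lambda-156\lambda^2)b .
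\end{aligned}
$$

The cutoff cancels in

$$
R_4=\tfrac{16}3\big[\lambda(\hat J-2\hat N)-u_-+\lambda b+2\lambda^2L\big]+2(Y_1+Y_2+Y_3). \tag{28}
$$

Adding Eqs. (26)–(28) gives

$$
\begin{aligned}
\tfrac12\rho={}&\tfrac{16}3\lambda\hat J-\tfrac83(1+6\lambda)\hat N+4bK+\tfrac{14}9(1+8\lambda)H\\
&+\big(\tfrac{68}9+\tfrac{16}3\lambda-\tfrac43\lambda^2\big)L+\tfrac1{27}\big[(73+686\lambda)b-73-672\lambda\big].
\end{aligned}\tag{29}
$$

For $\lambda>\frac14$ the domain is the whole simplex and $\chi_u=\chi_v=0$. Then $R_1=1$, $R_2=R_3=0$ and

$$
R_4=\tfrac83(\lambda\varphi^2-1)-\tfrac{14}9\big[(1+8\lambda)(2-H)-\tfrac43\big],
$$

so Eq. (29) holds in this region as well.

Since $\rho\to2$ for $\lambda\to\infty$, the triangle term diverges logarithmically. Its $\eta$ derivative converges, however, and there the cutoff $\Lambda$ can be removed. The term $-\frac32P_1(\Lambda^2)$ of Eq. (20) adds $2/\eta$ to this derivative, which subtracts 2 from the density. Up to a constant, $\Delta$ is thus the dispersion integral of $\hat\Delta_W+\rho-2+\frac32\hat P_1$. Decoupling sets the constant to zero. Reading the table backwards, we obtain

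$$
\begin{aligned}
\Delta={}&-\tfrac{32}3\eta J-\tfrac{16}3(1-6\eta)N-4cS+\tfrac89(5-31\eta)\,c(\theta\ell-S)+\big(\tfrac{74}9-\tfrac{16}3\eta\big)\theta^2\\
&+\frac{c\theta-\ell}{9\eta}+\tfrac1{27}\big[(254-2068\eta)c\theta-(260-1488\eta)\ell\big]+\tfrac{94}9+\tfrac{1160}{27}\eta .
\end{aligned}\tag{30}
$$

The last two terms have no discontinuity and are chosen so that the right hand side vanishes at $Q=0$. They follow from the expansions in $\tau=1/\eta$,

$$
\begin{aligned}
c\theta&=2+\tfrac16\tau-\tfrac1{60}\tau^2+\dots, & \theta^2&=\tau-\tfrac1{12}\tau^2+\tfrac1{90}\tau^3+\dots,\\
cS&=4+\tfrac{10}9\tau-\tfrac{61}{900}\tau^2+\dots, & I&=\tau-\tfrac{13}{72}\tau^2+\tfrac{97}{2700}\tau^3+\dots,\\
A_2&=\tau-\tfrac1{24}\tau^2+\dots, & N&=\tfrac14\tau-\tfrac{11}{288}\tau^2+\dots
\end{aligned}
$$

The right hand side of Eq. (30) and the dispersion integral are both analytic in the cut $Q^2$ plane and have the same discontinuity. Both vanish at $Q=0$ and grow at most like a power of a logarithm at threshold and at infinity. By Liouville's theorem they are equal. The sum of Eqs. (13) and (30) is Eq. (10), which completes the derivation.

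The limits of the result provide a first test. For $Q\ll m$ the leading terms are

$$
P_1=\frac4{15}\frac{Q^2}{m^2},\qquad P_F=\frac{328}{81}\frac{Q^2}{m^2},\qquad P_A=\Big(\frac{17}9\ell-\frac{3713}{810}\Big)\frac{Q^2}{m^2}. \tag{31}
$$

For $Q\gg m$, omitting terms of order $\eta^2$ times logarithms,

$$
\begin{aligned}
P_1&=\tfrac43\ell-\tfrac{20}9+8\eta,\\
P_F&=4\ell-\tfrac{10}3+16\zeta_3-48\eta\ell,\\
P_A&=\tfrac{20}3\ell-\tfrac{94}9-\tfrac{56}3\zeta_3+16(8+\zeta_3)\eta .
\end{aligned}\tag{32}
$$

The coefficient $\frac{20}3$ is that of the two loop $\beta$ function. In the massless potential [2], the $C_AT_Fn$ coefficient of $a_2-a_1^2$ is $-\frac{62}9-\frac{56}3\zeta_3$. The decoupling relation [19]

$$
\alpha_s^{(n+1)}(m)=\alpha_s^{(n)}(m)\Big[1+a^2T_F\big(15C_F-\tfrac{32}9C_A\big)\Big]
$$

adds $-\frac{32}9$. The sum is the constant in Eq. (32). Neither number was used in the derivation.

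We turn to position space. Each value of $\lambda$ in Eq. (21) gives a Yukawa potential, so that

$$
V(r,m)=V^{(n)}(r)-\frac{C_F\alpha_s}r\int_0^\infty\frac{d\lambda}\lambda\,\hat\Phi(\lambda)\,e^{-mr/\sqrt\lambda}, \tag{33}
$$

$$
\begin{aligned}
\hat\Phi=aT_F\hat P_1+a^2T_F\Big[&2\hat P_1\Big(a_1-\beta_0\log\frac{m^2}{\lambda\mu^2}+T_F\bar P_1\Big)\\
&-2\beta_0\bar P_1+C_F\hat P_F+C_A\hat P_A\Big].
\end{aligned}\tag{34}
$$

Here $\bar P_1=\frac43[(1+2\lambda)bL-4\lambda-\frac53]$ is the real part of $P_1$ on the cut, with $bL$ replaced by $\varphi\cot(\varphi/2)$ for $\lambda>\frac14$. The two loop densities follow from the table:

$$
\hat P_F=\tfrac83(1-4\lambda^2)\hat I+\tfrac{32}3(1+2\lambda)bK+\tfrac{16}3(3-2\lambda-7\lambda^2)L+4(1+6\lambda)b, \tag{35}
$$

$$
\begin{aligned}
\hat P_A={}&-\tfrac43(1-4\lambda^2)\hat I-\tfrac{16}3(1+6\lambda)\hat N+8\lambda\hat J+\tfrac89(11+40\lambda)H-\tfrac{32}3\lambda bK\\
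&+\tfrac89(11+24\lambda)L+\tfrac{16}{27}(41+172\lambda)b-\tfrac4{27}(119+480\lambda).
\end{aligned}\tag{36}
$$

Eqs. (33)–(36) give the two loop potential for every $mr$, with no fitted parameter.

At short distances the potential differs from that of $n+1$ massless flavors by a term linear in $m$ [5,6,9]. Let $f_\infty$ denote the logarithms and the constant in the large $Q$ expansion of $f$, and put

$$
[f]=\frac1{\pi^2m}\int_0^\infty dQ\,(f-f_\infty).
$$

The Fourier integral at $r=0$ shows that the linear term is $-2\pi C_F\alpha_sm[\Phi]$. We integrate term by term, defining power divergences by analytic continuation. Partial integration reduces all terms to the following three integrals and the $s$ derivative of the first:

$$
\int_0^\infty d\theta\,\theta\Big(2\sinh\frac\theta2\Big)^{2s+1}=-\frac{2\pi^{3/2}4^s\,\Gamma(-s-\frac12)}{\Gamma(-s)\cos\pi s},
$$

$$
\int_0^\infty\frac{\theta^2\,d\theta}{\cosh(\theta/2)}=\pi^3,\qquad \int_0^\infty\frac{S\,d\theta}{\sinh(\theta/2)}=8\pi^2\log2 .
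$$

The first and third follow from Eq. (21) for $\theta/c$ and $S/c$, whose densities are $1/b$ and $-2K/b$ on $\lambda<\frac14$. With $l_2=\log2$ we obtain the values below.

| $f$ | $[f]$ | $[\eta f]$ | $[\eta^2f]$ |
|---|---|---|---|
| $c\theta$ | $1$ | $\frac18$ | $-\frac1{128}$ |
| $\theta^2$ | $0$ | $1$ | $-\frac1{24}$ |
| $c\theta\ell$ | $4l_2-2$ | $\frac12l_2+\frac18$ | |
| $cS$ | $8l_2-2$ | $l_2+\frac58$ | |
| $I$ | $8-4\pi$ | | $\frac\pi{12}-\frac13l_2-\frac7{72}$ |
| $J$ | | $2-2l_2$ | |
| $N$ | $-2$ | $\frac32-2l_2$ | |

Blank entries are not needed. Together with $[\eta^3\theta^2]=\frac3{640}$, these give $[P_1]=1$, $[P_1\ell]=4l_2-3$, $[P_1^2]=-\frac{64}{45}$ and

$$
[P_F]=\frac{1264}{27}-\frac{104\pi}9-\frac{256}9l_2,\qquad [P_A]=\frac{1264}{27}+\frac{52\pi}9-\frac{688}9l_2 . \tag{37}
$$

For $r\to0$ we therefore have

$$
\begin{aligned}
V(r,m)-V^{(n+1)}(r)\to-\tfrac12C_FT_F\alpha_s^2m\Big\{1+a\Big(&2a_1+2\beta_0\big(\log\tfrac{\mu^2}{m^2}+3-4l_2\big)\\
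&-\tfrac{64}{45}T_F+C_F[P_F]+C_A[P_A]\Big)\Big\}.
\end{aligned}\tag{38}
$$

Eq. (38) allows a second test, which involves $P_A$ at all momenta. The linear term cancels in the static energy $2m_Q+V$ of two heavy quarks with pole mass $m_Q$ [5,6]. Hence $m_Q$ contains $-\frac12$ times Eq. (38). To convert this to the ratio $\overline m_Q(m_Q)/m_Q$ we use $\partial\overline m_Q(\mu)/\partial m_Q=1+2\alpha_s/(3\pi)$ at $\mu=m_Q$, and we evolve the coupling from $m$ to $m_Q$ with $n+1$ flavors. For SU(3) and $x=m/m_Q$, the predicted coefficient of $x(\alpha_s/\pi)^3$ is

$$
-\frac{29513\pi^2}{2430}-\frac{13\pi^3}{162}+\frac{1199\pi^2}{81}l_2+\frac{31\pi^2}{18}\log x+n\pi^2\Big(\frac7{27}-\frac29l_2-\frac19\log x\Big). \tag{39}
$$

This agrees in every term with the direct three loop calculation, Eq. (23) of Ref. [12]. The exact value of $C_F[P_F]+C_A[P_A]$ is $23.66$, whereas Eq. (11) gives $26.8$. This difference accounts for the discrepancy noted in Ref. [11].

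At large distances the fit differs qualitatively from the exact result. Eq. (11) has no cut reaching $Q^2=0$, while $P_A$ has a two gluon cut. By Eq. (31), $\hat\Phi\to-a^2T_F(\frac{17}9C_A-\frac8{15}\beta_0)/\lambda$ for $\lambda\to\infty$. For $1/m\ll r\ll1/\Lambda_{\rm QCD}$, Eq. (33) then gives

$$
V(r,m)-V^{(n)}(r)\simeq\frac{C_FT_F\alpha_s^3}{360\pi^2}\,\frac{32T_Fn-3C_A}{m^2r^3}. \tag{40}
$$

With Eq. (11) the numerator would be $-24\beta_0$. For $n=3$ this is $-216$, against the exact value $+39$. The fit thus gives the tail the wrong sign and overestimates its size by more than a factor of five.

For applications, the $\overline{\rm MS}$ mass is introduced by inserting $m=\overline m\,[1+aC_F(4+3\log(\mu^2/\overline m^2))]$ into the one loop term. Matrix elements between Coulomb states remain single integrals. For the $1S$ state with Bohr momentum $\kappa=C_F\alpha_sm_b/2$, one replaces $e^{-mr/\sqrt\lambda}/r$ in Eq. (33) by $\kappa\,[1+m/(2\kappa\sqrt\lambda)]^{-2}$.

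The force $F=-\partial V/\partial r$, which is convenient for comparisons with the lattice, follows directly from Eq. (33):

$$
F(r,m)=F^{(n)}(r)-\frac{C_F\alpha_s}{r^2}\int_0^\infty\frac{d\lambda}\lambda\,\hat\Phi(\lambda)\Big(1+\frac{mr}{\sqrt\lambda}\Big)e^{-mr/\sqrt\lambda}. \tag{41}
$$

The constant in Eq. (38) does not contribute, so the leading mass effect at short distances comes from the terms of order $\eta$ in Eq. (32). Relative to the Coulomb potential, the Fourier transform maps $\eta^s$ to $(mr)^{2s}/[\Gamma(1+2s)\cos\pi s]$. Thus $\eta\to-\frac12m^2r^2$ and $\eta\ell\to m^2r^2[\log(mre^{\gamma_E})-\frac32]$. We find

$$
\begin{aligned}
F(r,m)-F^{(n+1)}(r)=-\frac{C_FT_F\alpha_s^2\,\overline m^2}\pi\Big\{1+a\Big[&2a_1-2\beta_0+2C_F+(16+2\zeta_3)C_A\\
&+(4\beta_0+12C_F)\log(\mu re^{\gamma_E})\Big]\Big\},
\end{aligned}\tag{42}
$$

up to terms of order $m^3r$ times logarithms. In this equation $\alpha_s$, $a_1$ and $\beta_0$ refer to $n+1$ flavors, and $\overline m=\overline m(\mu)$. All logarithms of the mass have cancelled, and the explicit $\mu$ dependence compensates that of $\alpha_s^2\overline m^2$. Eq. (11) cannot reproduce this structure, because it lacks the term $-48C_F\eta\ell$.

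In summary, we have obtained the complete quark mass dependence of the two loop static potential in analytic form. It is given by Eqs. (3) and (8)–(10) in momentum space, by Eqs. (33)–(36) in position space, and by Eq. (41) for the force. The result agrees with two independent calculations, the massless two loop potential and the linear mass term of the three loop pole mass. It removes the error of the fit from the two loop charm corrections used in bottom mass and lattice analyses, and it corrects their behavior at both short and long distances. We have not repeated those numerical analyses, and the mass dependence of the three loop potential remains open.
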